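# The Caffarelli–Silvestre extension on arbitrary manifolds: optimal data, all positive solutions, and sharp uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banica, González and Sáez solved the extension problem for the fractional Laplacian, with $H^s$ data, on three classes of noncompact manifolds. On an arbitrary Riemannian manifold we solve it for an optimal class of measures and classify all nonnegative solutions. This gives a necessary and sufficient condition for uniqueness of nonnegative solutions, and a sharp curvature criterion. For signed solutions on any complete manifold we prove a local $L^p$ estimate whose constant does not depend on the manifold. It yields a uniqueness class with sharp growth rate, sharp aspect ratio and sharp range of $p$.

## 1. Introduction

Let $M$ be a connected Riemannian $n$-manifold without boundary, not necessarily complete. Fix $o\in M$, and write $r=d(o,\cdot)$ and $B_R=B(o,R)$. Let $p_t$ be the minimal heat kernel and $P_t=e^{-tL}$ its semigroup, where $L$ is the Friedrichs extension of $-\Delta$. Put $\lambda_0=\inf\operatorname{spec}L$.

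Fix $0<s<1$ and $a=1-2s$. A *solution* is a smooth function on $N=M\times(0,\infty)$ satisfying
$$\Delta u+\mathcal Bu=0,\qquad \mathcal B=\partial_y^2+\frac ay\,\partial_y .$$
It has *trace* $\mu$ if $u(\cdot,y)\to\mu$ in $\mathcal D'(M)$ as $y\to0$. The Neumann formula of Caffarelli and Silvestre [CS] is
$$(-\Delta)^s\mu=-d_s\lim_{y\to0}y^a\partial_yu,\qquad d_s=2^{2s-1}\frac{\Gamma(s)}{\Gamma(1-s)}.\tag{1}$$

### Known results

Theorem 1.1 of [BGS] gives existence, uniqueness and (1) for data in $H^s(M)$. It assumes that $M$ is complete and is either Cartan–Hadamard, or noncollapsed with Ricci curvature bounded below, or doubling with a local Poincaré inequality. No uniqueness class is specified there. One is needed, since $y^{2s}$ is a solution with trace zero.

The strongest results I know of are these.

* **Sobolev and Lebesgue data.** By the method of Stinga and Torrea [ST], the theorem holds for $H^s$ data on every complete manifold, with uniqueness among finite-energy solutions; see [CG, §2]. The Banach space theory [GMS, MS, BS] covers $L^p$ data, with uniqueness among solutions bounded in $L^p(M)$.
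* **Larger data and positive solutions.** Bruno and Papageorgiou [BP] characterize the admissible weighted $L^p$ data on symmetric spaces of noncompact type. Chen and Véron [CV, Theorem 2.1] treat nonnegative solutions and their traces for $M=\mathbb R^n$.
* **Bounded solutions.** Chen and Hua [CH] show that uniqueness of bounded solutions of the fractional resolvent and heat equations is equivalent to stochastic completeness.
* **Products.** Freire [F] describes positive harmonic functions on products with Ricci curvature bounded below. Murata [M2] determines Martin boundaries of skew products from parabolic uniqueness theorems, under hypotheses on the factors. Ancona [An] treats cones and cylinders. Jia [J] treats bounded harmonic functions when one factor is parabolic.

Removing the geometric hypotheses for $H^s$ or $L^p$ data is therefore not new. The contributions here are the optimal class of data, the unconditional classification, and the sharp uniqueness theorems.

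### New results

Let $z_1<z_2<\cdots$ be the positive zeros of the Bessel function $J_s$. For $\xi,\lambda\ge0$ set
$$\Psi(\xi)=\Gamma(1+s)(2/\xi)^sI_s(\xi)=\prod_{j\geq1}\Big(1+\frac{\xi^2}{z_j^2}\Big),\qquad \psi_\lambda(y)=y^{2s}\Psi(\sqrt\lambda\,y).$$
Then $\Psi$ is increasing, $1\le\Psi(\xi)\le e^\xi$, and $\mathcal B\psi_\lambda=\lambda\psi_\lambda$. We have $\psi_0(y)=y^{2s}$, while $\psi_\lambda(y)\asymp y^{s-1/2}e^{\sqrt\lambda y}$ at infinity if $\lambda>0$. See [Wa] for the facts about Bessel functions used here.

For $t,y>0$ and $\eta\ge0$, put
$$k_t(y,\eta)=c_s\,\frac{y^{2s}}{t^{1+s}}\,e^{-(y^2+\eta^2)/4t}\,\Psi\Big(\frac{y\eta}{2t}\Big),\qquad c_s=\frac1{4^s\Gamma(s)}.$$
Note that $\int_0^\infty k_t(y,0)\,dt=1$. Define the Poisson integral of [ST] and a weight $\omega$ by
$$\mathcal P\mu(x,y)=\int_0^\infty k_t(y,0)P_t\mu(x)\,dt,\qquad \omega(z)=\int_1^\infty p_t(o,z)\frac{dt}{t^{1+s}}.$$
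Let $\mathcal M_s$ be the space of signed Radon measures with $\int\omega\,d|\mu|<\infty$.

**Theorem A (existence).** *On any $M$, the space $\mathcal M_s$ contains all finite measures and every $L^p(M)$, $1\le p\le\infty$. Let $\mu\in\mathcal M_s$.*

1. *The formula $\langle(-\Delta)^s\mu,\varphi\rangle=\int L^s\varphi\,d\mu$ defines a distribution.*
2. *The function $u=\mathcal P\mu$ is a solution with trace $\mu$, and $u(x,y)=o(y^{2s})$ as $y\to\infty$ for each $x$.*
3. *Formula (1) holds in $\mathcal D'(M)$. If $\mu$ has a $C^2$ density $f$ near $x$, the right side of (1) converges at $x$ to $\frac{s}{\Gamma(1-s)}\int_0^\infty(f(x)-P_t\mu(x))\,t^{-1-s}dt$.*

A function $v_t(x)$ is *caloric* if it solves the heat equation for all $t>0$. It is *null* if $v_t\to0$ in $L^1_{\rm loc}$ as $t\to0$. An *entrance law* is a family of finite nonnegative Borel functions with $P_hv_t=v_{t+h}$ for all $t,h>0$. We need two kinds of data.

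* A *lateral datum* is a family of nonnegative Radon measures $V_t(x,d\eta)$ on $[0,\infty)$ such that $V_t(x,E)$ is a null entrance law for each bounded Borel set $E$, and $\int_1^\infty\!\int k_t(1,\eta)V_t(o,d\eta)\,dt<\infty$.
* A *spectral datum* is a finite measure $\nu\ge0$ on $[0,\lambda_0]$ and a jointly measurable family $\phi_\lambda(x)>0$ such that, for $\nu$-a.e. $\lambda$, we have $\phi_\lambda(o)=1$ and $P_t\phi_\lambda=e^{-\lambda t}\phi_\lambda$ for all $t>0$.

**Theorem B (classification).** *On any $M$, the nonnegative solutions are exactly the functions*
$$u(x,y)=\mathcal P\mu(x,y)+\int_0^\infty\!\!\int_{[0,\infty)}k_t(y,\eta)\,V_t(x,d\eta)\,dt+\int_{[0,\lambda_0]}\phi_\lambda(x)\psi_\lambda(y)\,\nu(d\lambda),\tag{2}$$
*where $0\le\mu\in\mathcal M_s$, $V$ is a lateral datum and $(\nu,\phi)$ is a spectral datum. The data are unique, with $\phi$ determined $\nu$-a.e., and $\mu$ is the trace of $u$. Formula (1) holds in $\mathcal D'(M)$ if and only if $u=\mathcal P\mu$.*

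In particular $\mathcal M_s$ is optimal: a measure $\mu\ge0$ has a nonnegative extension if and only if $\mu\in\mathcal M_s$.

**Theorem C (uniqueness of nonnegative solutions).** *On any $M$, the following are equivalent.*

* **(U)** *For each $0\le\mu\in\mathcal M_s$, the only nonnegative solution with trace $\mu$ and $\liminf_{y\to\infty}y^{-2s}u(o,y)=0$ is $\mathcal P\mu$.*
* **(V)** *Every lateral datum is zero.*
* **(W)** *Every null caloric function $v\ge0$ with $\int_1^\infty v_t(o)\,t^{-1-s}dt<\infty$ is zero.*

*Moreover, let $n\ge2$ and let $\kappa:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing.*

1. *If $\int^\infty dr/\kappa=\infty$, then (U) holds on every complete manifold with $\mathrm{Ric}\ge-(n-1)\kappa(r)^2$.*
2. *If $\int^\infty dr/\kappa<\infty$, then (U) fails on some Cartan–Hadamard manifold with sectional curvature at least $-\kappa(r)^2$.*
3. *(U) fails on some complete, stochastically complete manifold.*

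For example, if $M$ is complete and $\mathrm{Ric}\ge0$, then $\lambda_0=0$, and Yau's Liouville theorem reduces (2) to $u=\mathcal P\mu+cy^{2s}$.

**Theorem D (uniqueness of signed solutions).** *Let $M$ be complete and $1<p<\infty$. Put*
$$\beta=\frac{4(p-1)}{p^2}\lambda_0,\qquad A_p=\max\Big\{\sqrt{p-1},\frac1{\sqrt{p-1}}\Big\},$$
*and let $A>A_p$. There is $C=C(s,p,A)$ such that every solution with trace zero satisfies*
$$\|u(\cdot,y)\|_{L^p(B_\rho)}\le C\,\frac{\psi_\beta(y)}{\psi_\beta(R)}\sup_{0<\eta\le R}\|u(\cdot,\eta)\|_{L^p(B_{\rho+AR})}\tag{3}$$
*for all $\rho>0$ and $0<y\le R$. Consequently, for $f\in L^p(M)$, the function $\mathcal Pf$ is the only solution with trace $f$ such that*
$$\liminf_{R\to\infty}\ \frac1{\psi_\beta(R)}\sup_{0<\eta\le R}\|u(\cdot,\eta)\|_{L^p(B_{AR})}=0.\tag{4}$$

*For each $p$, this uniqueness statement is false in general if $\beta$ is increased, if $A<A_p$, or if "$=0$" is replaced by "$<\infty$". It is false for $p=1$ and $p=\infty$, with $\beta=0$ and any $A$. For $p=2$, the value $\beta=\lambda_0$ cannot be increased on any complete manifold.*

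The class (4) contains the earlier uniqueness classes for these $p$. It contains the solutions bounded in $L^p(M)$. For $p=2$ it contains the finite-energy solutions, because Cauchy–Schwarz gives $\|u(\cdot,y)-f\|_2=O(y^s)$. It requires no global integrability, and it allows exponential growth when $\lambda_0>0$. We do not decide the endpoint $A=A_p$.

## 2. Preliminaries

### 2.1. The heat equation

The following standard facts hold on any connected weighted manifold $X$ with a base point $o$. They follow from the local parabolic Harnack inequality, interior regularity and minimality of the heat kernel; see [G1] for background. Below, $v\ge0$ is caloric, $K$ is compact, and the constants do not depend on $v$.

**(H1)** If $0<t_1\le t_2<t_3\le t_4$, then $\sup_{K\times[t_1,t_2]}v\le C\inf_{K\times[t_3,t_4]}v$. The same constant works after any forward translation in time.

**(H2)** We have $P_hv_t\le v_{t+h}$. If $\mu\ge0$ and $P_t\mu(o)<\infty$ for arbitrarily large $t$, then $P_t\mu$ is finite and caloric, by (H1) applied to $p_t(\cdot,z)$. In particular, entrance laws are caloric. Also, $\|P_t\varphi-\varphi\|_\infty\le t\|\Delta\varphi\|_\infty$ for $\varphi\in C_c^2$.

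**(H3)** Suppose $v_t\to0$ in $L^1_{\rm loc}(D)$, where $D\supset K$ is open. Then the extension of $v$ by zero to $t\le0$ is a smooth solution on $D\times\mathbb R$, and
$$v_t(x)\le C_{K,D}\,t^3v_T(o)\qquad(x\in K,\ 0<t\le1,\ 2\le T\le3).$$
Indeed, the extension is a distributional solution, hence smooth. Harnack's inequality bounds it by $Cv_T(o)$ near $K\times[0,1]$. Interior estimates then bound $\partial_t^3v$, and Taylor's formula gives the claim.

**Lemma 1.** *If $v\ge0$ is caloric, then $(v_t)_{t\le1}$ is bounded in $L^1_{\rm loc}$. There is a Radon measure $\mu\ge0$ such that $v_t-P_t\mu$ is nonnegative and null. It is the vague limit of $v_t$ as $t\to0$.*

*Proof.* The bound follows from $v_2(o)\ge\int p_{2-t}(o,z)v_t(z)\,dz$. For $\varphi\in C_c^\infty$, the derivative $\frac d{dt}\int v_t\varphi=\int v_t\Delta\varphi$ is therefore bounded for $t\le1$. So $v_t$ has a vague limit $\mu$.

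Letting $\varepsilon\to0$ in $v_t\ge P_{t-\varepsilon}v_\varepsilon$ gives $v_t\ge P_t\mu$. For $\varphi\ge0$, Fatou's lemma gives
$$\liminf_{t\to0}\int\varphi\,P_t\mu=\liminf_{t\to0}\int P_t\varphi\,d\mu\ge\int\varphi\,d\mu.$$
Hence the difference is null. ∎

### 2.2. The vertical variable

The minimal heat kernel of $\mathcal B$ on $((0,\infty),y^ady)$ is that of a Bessel process killed at $0$ [BoS, Appendix 1]:
$$q_t(y,\eta)=\frac{(y\eta)^s}{2t}e^{-(y^2+\eta^2)/4t}I_s\Big(\frac{y\eta}{2t}\Big)=\frac{\eta^{2s}}{2s}k_t(y,\eta).$$
Let $Q_t$ be its semigroup. The minimal heat semigroup of $(N,y^adx\,dy)$ is the product $S_t=P_tQ_t$ [G1, Theorem 9.11]. We use $(o,1)$ as the base point of $N$.

Direct substitution gives, for $T>0$, $T+\tau>0$ and $\theta=T/(T+\tau)$,
$$\frac{k_{T+\tau}(y,2T\sqrt\lambda)}{c_sT^{-1-s}e^{-T\lambda}}=\theta^{1+s}e^{-y^2/4(T+\tau)}e^{\theta\tau\lambda}\psi_{\theta^2\lambda}(y).\tag{5}$$
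We also have
$$Q_hk_t(\cdot,\eta)=k_{t+h}(\cdot,\eta)\quad(\eta\ge0),\qquad Q_h\psi_\lambda=e^{\lambda h}\psi_\lambda\quad(\lambda\ge0).\tag{6}$$
For $\eta>0$ the first identity is the semigroup law, and the case $\eta=0$ follows by dominated convergence. For the second, take $t=T$ and $\eta=2T\sqrt\lambda$ in the first, use (5), and let $T\to\infty$ by monotone convergence.

**Lemma 2.** *Let $U\ge0$ be null and caloric on $N$, with $\int_1^\infty U_t(o,1)\,dt<\infty$. Then $\int_0^\infty U_t\,dt$ converges locally uniformly and is a solution.*

*Proof.* Convergence follows from (H1) and (H3). On compact sets, $U_T\le C\int_{T+1}^{T+2}U_t(o,1)\,dt\to0$. Since $(\Delta+\mathcal B)\int_0^TU_t\,dt=U_T$, the limit is a distributional solution, hence smooth. ∎

The next lemma is a Bessel version of Widder's representation theorems [Wi, ChH]. We include a proof because we need measurable dependence on parameters.

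**Lemma 3.** *Let $I=(0,\infty)$ or $I=\mathbb R$. Let $(g_\tau)_{\tau\in I}$ be finite nonnegative Borel functions on $(0,\infty)$ with $Q_hg_\tau=g_{\tau+h}$.*

*(a) If $I=(0,\infty)$, then $g_\tau=\int k_\tau(\cdot,\eta)\,\sigma(d\eta)$ for a unique Radon measure $\sigma\ge0$ on $[0,\infty)$.*

*(b) If $I=\mathbb R$, then $g_\tau=\int e^{\lambda\tau}\psi_\lambda\,\sigma(d\lambda)$ for a unique finite measure $\sigma\ge0$ on $[0,\infty)$.*

*If $g$ depends measurably on a parameter, so does $\sigma$.*

*Proof.* Given a representation, $\lim_{y\to0}y^{-2s}g_\tau(y)$ equals $c_s\tau^{-1-s}\int e^{-\eta^2/4\tau}d\sigma$ in case (a), and $\int e^{\lambda\tau}d\sigma$ in case (b). Uniqueness of Laplace transforms gives uniqueness of $\sigma$.

For $\varepsilon\in I$, put $\sigma_\varepsilon=(2s)^{-1}g_\varepsilon(\eta)\,\eta\,d\eta$. Then
$$g_\tau(y)=\int k_{\tau-\varepsilon}(y,\eta)\,\sigma_\varepsilon(d\eta)\qquad(\tau>\varepsilon).\tag{7}$$

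(a) Taking $\tau$ large and using $\Psi\ge1$, we get $\sup_{\varepsilon<1}\int e^{-\delta\eta^2}d\sigma_\varepsilon<\infty$ for every $\delta>0$. For fixed $y,\tau$ and all $\varepsilon<\tau/2$, we have $k_{\tau-\varepsilon}(y,\eta)\le Ce^{-\eta^2/8\tau}$. Thus the tails in (7) are uniformly small, and every vague limit point of $\sigma_\varepsilon$ as $\varepsilon\to0$ represents $g$.

(b) Let $\nu_T$ be the image of $c_sT^{-1-s}e^{-\eta^2/4T}\sigma_{-T}(d\eta)$ under $\lambda=\eta^2/4T^2$. By (7), $g_\tau(y)$ is the integral of the right side of (5) against $\nu_T$. Taking $\tau$ large shows that $\limsup_{T\to\infty}\int e^{b\lambda}d\nu_T<\infty$ for every $b$. So every vague limit point of $\nu_T$ represents $g$.

In both cases limit points exist, and uniqueness forces the whole family to converge. Measurability follows. ∎

## 3. Proof of Theorem A

Clearly $\omega\in L^1(M)$. For $t\ge1$, average the inequality $p_t(o,z)\le Cp_{t+1}(x,z)$ over $x$ in a small ball. This shows that $\omega\in L^\infty(M)$, and the stated inclusions follow.

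Let $\mu\in\mathcal M_s$. By linearity we may assume $\mu\ge0$. By (H2) and Lemma 1, the function $k_t(y,0)P_t\mu(x)$ is null and caloric on $N$. Lemma 2 shows that $\mathcal P\mu$ is a solution. Dominated convergence gives $y^{-2s}\mathcal P\mu(x,y)\to0$ as $y\to\infty$.

Let $K$ be compact and $D\supset K$ be open and relatively compact. Applying (H1) and (H3) to $p_t(\cdot,z)$ gives
$$\int_0^\infty p_t(x,z)\frac{dt}{t^{1+s}}\le C\omega(z)\qquad(x\in K,\ z\notin D).\tag{8}$$
On $D$ the weight $\omega$ has a positive lower bound. Hence (H2) and (8) give, for smooth $\varphi$ supported in $K$,
$$\int_0^\infty|P_t\varphi(z)-\varphi(z)|\frac{dt}{t^{1+s}}\le C_K\big(\|\varphi\|_\infty+\|\Delta\varphi\|_\infty\big)\,\omega(z)\qquad(z\in M).\tag{9}$$
Since $L^s\varphi=\frac s{\Gamma(1-s)}\int_0^\infty(\varphi-P_t\varphi)\,t^{-1-s}dt$, assertion 1 follows.

Put $h(t)=\int(P_t\varphi-\varphi)\,d\mu$. By (9), $\int_0^\infty|h(t)|\,t^{-1-s}dt<\infty$. Moreover,
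$$\int\mathcal P\mu(\cdot,y)\,\varphi-\int\varphi\,d\mu=\int_0^\infty k_t(y,0)h(t)\,dt=O(y^{2s}),$$
so the trace is $\mu$. The function
$$t^{1+s}y^a\partial_yk_t(y,0)=c_s\Big(2s-\frac{y^2}{2t}\Big)e^{-y^2/4t}$$
is bounded and tends to $2sc_s$ as $y\to0$. Since $2sc_sd_s=s/\Gamma(1-s)$, dominated convergence gives (1).

For the pointwise statement, use the same argument with $h(t)=P_t\mu(x)-f(x)$. To check integrability, write $\mu$ as a $C_c^2$ function plus a measure vanishing near $x$, and apply (H2) and (8) to the two parts. ∎

## 4. Proof of Theorem B

Step 1 is the classical decomposition of an excessive function into an invariant part and an integrated entrance law; compare [D]. The key point is Step 2, where the two factors of $N$ are given independent times. This is related to the factorization of minimal parabolic functions on products (compare [F, T]), and it requires no uniform control of the geometry.

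Let $u\ge0$ be a solution.

**Step 1: decomposition.** By (H2), $S_tu\le u$. Hence $S_tu$ decreases, as $t\to\infty$, to a function $u_\infty$ with $S_hu_\infty=u_\infty$. By Lemma 1, $u-S_tu$ is null, so by (H3) it extends smoothly by zero. Thus $U_t=-\partial_tS_tu$ is nonnegative, null and caloric, and
$$u=u_\infty+\int_0^\infty U_t\,dt .$$

We claim that $U$ is an entrance law for $S$. We have $S_hU_t\le U_{t+h}$, while
$$\int_{t_1}^{t_2}S_hU_t\,dt=S_{t_1+h}u-S_{t_2+h}u=\int_{t_1}^{t_2}U_{t+h}\,dt.$$
By Fubini's theorem and continuity, almost every $t$ therefore satisfies $S_hU_t=U_{t+h}$ for all $h>0$. By the semigroup law, this property passes from $t$ to every larger time. This proves the claim.

**Step 2: two times.** Let $(Z_t)_{t\in I}$ be either $U_t$ with $I=(0,\infty)$, or the constant family $u_\infty$ with $I=\mathbb R$. For $t,\tau\in I$, define
$$F_{t,\tau}=P_{t-\varepsilon}Q_{\tau-\varepsilon}Z_\varepsilon,\qquad \varepsilon\in I,\quad\varepsilon<\min(t,\tau).$$
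This does not depend on $\varepsilon$, because $S_hZ_\varepsilon=Z_{\varepsilon+h}$.

It is also finite. Fix $(x,y)$ and $T>\max(t,\tau)$. By (H1) on each factor,
$$p_{t-\varepsilon}(x,z)\,q_{\tau-\varepsilon}(y,\eta)\le C\,p_{T-\varepsilon}(x,z)\,q_{T-\varepsilon}(y,\eta),$$
with $C$ independent of $(z,\eta)$. Hence $F_{t,\tau}(x,y)\le CZ_T(x,y)<\infty$. Tonelli's theorem gives
$$F_{t,t}=Z_t,\qquad P_hF_{t,\tau}=F_{t+h,\tau},\qquad Q_hF_{t,\tau}=F_{t,\tau+h}.\tag{10}$$

**Step 3: the entrance law.** Take $Z=U$. For each fixed $(t,x)$, Lemma 3(a) gives
$$F_{t,\tau}(x,y)=\int k_\tau(y,\eta)\,\widetilde V_t(x,d\eta).$$
By (10) and the uniqueness in Lemma 3, $\widetilde V_t(x,E)$ is an entrance law on $M$ for every bounded Borel set $E$.

Let $E\subset(0,\infty)$ be compact. Choose a compact interval $E'\subset(0,\infty)$ containing $E$ in its interior. For $\eta\in E$ and small $t$, (H2) gives
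$$\int_{E'}k_t(y,\eta)\,y^ady=2s\,\eta^{-2s}Q_t1_{E'}(\eta)\ge c>0.$$
Therefore $c\,\widetilde V_t(x,E)\le\int_{E'}U_t(x,y)\,y^ady$, and $\widetilde V_t(\cdot,E)$ is null. By (H3),
$$\widetilde V_t(x,E)\le C_K\,t^3\,\widetilde V_2(o,E)\qquad(x\in K,\ t\le1),$$
with $C_K$ independent of $E$. By inner regularity, this bound holds for all bounded Borel sets $E\subset(0,\infty)$.

Lemma 1 provides $\mu\ge0$ such that $\widetilde V_t(\cdot,\{0\})-P_t\mu$ is a null entrance law. Put $V_t=\widetilde V_t-(P_t\mu)\,\delta_0$. Then $\int_0^\infty U_t\,dt$ is the sum of the first two terms of (2). Since $u(o,1)<\infty$, we have $\mu\in\mathcal M_s$, and $V$ is a lateral datum.

**Step 4: the invariant part.** Take $Z=u_\infty$. Now $F_{t+h,\tau+h}=F_{t,\tau}$. Lemma 3(b) gives
$$F_{0,\tau}(x,y)=\int e^{\lambda\tau}\psi_\lambda(y)\,\Phi(x,d\lambda).$$
Since $P_hF_{0,\tau}=F_{0,\tau-h}$, uniqueness yields
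$$\int_Mp_h(x,z)\,\Phi(z,d\lambda)\,dz=e^{-\lambda h}\,\Phi(x,d\lambda).\tag{11}$$

Let $\nu=\Phi(o,\cdot)$. If $\nu(E)=0$, then (11) gives $\Phi(z,E)=0$ for a.e. $z$, and then for every $z$. The Radon–Nikodym theorem for kernels gives $\Phi(x,d\lambda)=f_\lambda(x)\,\nu(d\lambda)$, with $f\ge0$ jointly measurable.

By (11), for each $(h,x)$ the function $\lambda\mapsto e^{\lambda h}P_hf_\lambda(x)$ is also a density of $\Phi(x,\cdot)$. Hence, for $\nu$-a.e. $\lambda$ and all rational $h>0$,
$$e^{\lambda h}P_hf_\lambda(o)=1,\qquad e^{\lambda h}P_hf_\lambda=f_\lambda\quad\text{a.e. on }M.$$
By (H2), $e^{\lambda h}P_hf_\lambda(x)$ is smooth in $(x,h)$. It is therefore independent of $h$; call it $\phi_\lambda(x)$.

Then $\phi_\lambda>0$, $\phi_\lambda(o)=1$ and $P_t\phi_\lambda=e^{-\lambda t}\phi_\lambda$. In particular $-\Delta\phi_\lambda=\lambda\phi_\lambda$, and a positive solution of this equation exists only if $\lambda\le\lambda_0$. So $u_\infty=F_{0,0}$ is the third term of (2).

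**Step 5: the converse.** Given data, let $W$ and $H$ be the second and third terms of (2).

By (6), $S_tH=H$, and $H(o,1)<\infty$. So $H$ is a solution by (H2). For $y\le1$ we have $H(x,y)\le y^{2s}H(x,1)$, so its trace is zero.

Put $U'_t=\int k_t(y,\eta)V_t(x,d\eta)$. By (6), $S_hU'_t=U'_{t+h}$, and $U'_t(o,1)$ is finite for a.e. $t>1$. Thus $U'$ is caloric. For $x\in K$, $y\le Y$ and $t\le1$, we have $V_t(x,\cdot)\le Ct^3V_2(o,\cdot)$ and
$$k_t(y,\eta)\le c_sy^{2s}t^{-1-s}e^{-(y-\eta)^2/4}\le C_Y\,y^{2s}t^{-1-s}k_2(1,\eta).$$
Hence $U'_t(x,y)\le Cty^{2s}$ there. So $U'$ is null, and $W$ is a solution by Lemma 2.

For $t\ge1\ge y$ we have $k_t(y,\eta)\le e^{1/4}y^{2s}k_t(1,\eta)$. Together these bounds give $W=O(y^{2s})$ as $y\to0$, locally uniformly in $x$. With Theorem A, this shows that (2) is a solution with trace $\mu$.

**Step 6: uniqueness of the data.** Suppose that $u$ is given by (2). Then $\mu$ is its trace. Put $\widetilde V_t=V_t+(P_t\mu)\delta_0$. By (6),
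$$S_hu=H+\int_h^\infty\!\!\int k_t(y,\eta)\,\widetilde V_t(x,d\eta)\,dt.$$
Thus $H=u_\infty$ and $\int k_t\,d\widetilde V_t=U_t$. The corresponding functions $F_{t,\tau}$ are
$$\int e^{\lambda(\tau-t)}\phi_\lambda\psi_\lambda\,d\nu\qquad\text{and}\qquad\int k_\tau\,d\widetilde V_t .$$
By Lemma 3, they determine $\widetilde V$ and the measures $\phi_\lambda(x)\nu(d\lambda)$. Taking $x=o$ determines $\nu$. Taking $x$ in a countable dense set then determines $\phi_\lambda$ for $\nu$-a.e. $\lambda$.

Finally, suppose that $u$ satisfies (1). By Theorem A, $y^a\partial_y(W+H)\to0$ in $\mathcal D'(M)$. Integrating in $y$ gives $y^{-2s}(W+H)\to0$ in $\mathcal D'(M)$. By Fatou's lemma,
$$c_s\int_0^\infty\!\!\int e^{-\eta^2/4t}\,V_t(x,d\eta)\frac{dt}{t^{1+s}}+\int\phi_\lambda(x)\,d\nu=0\quad\text{for a.e. }x.$$
So $V=0$ and $\nu=0$. ∎

## 5. Proof of Theorem C

**(W) implies (V).** For a bounded set $E$, we have $k_t(1,\eta)\ge c_Et^{-1-s}$ when $t\ge1$ and $\eta\in E$. So (W) applies to $V_t(x,E)$.

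**(V) implies (U).** In (2) we have $y^{-2s}u(o,y)\ge\nu([0,\lambda_0])$. The growth condition therefore forces $\nu=0$.

**(U) implies (W).** Let $v$ be as in (W), and put
$$u(x,y)=\int_0^\infty k_t(y,0)\,v_t(x)\,dt.\tag{12}$$
This is a solution by Lemma 2. By (H1) and (H3), $\int_0^\infty v_t(x)\,t^{-1-s}dt$ is locally bounded. So $u$ has trace zero, and $u(o,y)=o(y^{2s})$ at infinity. By (U), $u=0$, and hence $v=0$.

**Assertion 1.** We show that every null caloric function $v\ge0$ vanishes. This parabolic statement goes back to Murata [M1]; here is a short proof.

By Cauchy condensation, replacing $\kappa(r)$ by $\kappa(r)+r$ preserves divergence of the integral. So assume $\kappa(r)\ge r$. Extend $v$ by zero and put $w=1+v$, a positive solution of the heat equation on $M\times\mathbb R$. For $R\ge1$, the local Li–Yau estimate [LY, Theorem 1.2] gives
$$|\nabla\log w|^2-2\partial_t\log w\le C_n\kappa(2R)^2\quad\text{on }B_R\times\mathbb R.$$
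Integrate along a minimizing geodesic from $x\in B_R$ to $o$, traversed in time $\delta=R/\kappa(2R)\le1$. This gives
$$w_t(x)\le w_{t+\delta}(o)\,e^{CR\kappa(2R)}.$$
With Bishop's volume comparison, we obtain $\int_0^T\!\int_{B_R}v^2\le e^{C_TR\kappa(2R)}$ for $R\geq 1$.

Grigor'yan's theorem [G1, Theorem 11.9] states that, on a complete manifold, a solution of the heat equation with zero initial data in $L^2_{\rm loc}$ vanishes on $(0,T)$ if $\int_0^T\!\int_{B_R}v^2\le e^{f(R)}$, where $f$ is positive and increasing and $\int^\infty R\,dR/f(R)=\infty$. Hence $v=0$.

**Assertion 2.** After shifting and mollifying, we may replace $\kappa$ by a smaller function with the same properties that is smooth and constant near $0$. Solve $G''=\kappa^2G$ with $G(0)=0$ and $G'(0)=1$. Give $\mathbb R^n$ the metric $dr^2+G(r)^2d\theta^2$.

The radial curvature is $-\kappa^2$ and the tangential curvature is $-(G'^2-1)/G^2$. Since
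$$0\le G'^2-1=\int_0^r\kappa^2(G^2)'\le\kappa^2G^2,$$
all sectional curvatures lie in $[-\kappa^2,0]$.

The function $h=G'/G>0$ satisfies $h'=\kappa^2-h^2$. Comparison on $[r-1,r]$ gives
$$h(r)\ge\kappa(r-1)\tanh\kappa(r-1)\ge\tfrac12\kappa(r-1)\qquad(r\ge2).$$
Therefore
$$\int_2^\infty G(\rho)^{n-1}\int_\rho^\infty G(r)^{1-n}\,dr\,d\rho\le\frac2{n-1}\int_2^\infty\frac{d\rho}{\kappa(\rho-1)}<\infty.$$
By Fubini's theorem, $\int^\infty|B_r|/|\partial B_r|\,dr<\infty$. For a rotationally symmetric manifold this is equivalent to stochastic incompleteness [G2, Proposition 3.2]. Thus $1-\mathcal P1$ is a bounded, nonzero, nonnegative solution with trace zero.

**Assertion 3.** Take a rotationally symmetric metric on $\mathbb R^n$ with $b(r):=G(r)^{n-1}=e^{-r^3}$ for large $r$. It is complete and has finite volume, so it is stochastically complete [G2].

Let $\phi>0$ be the radial solution of $\Delta\phi=\phi$ with $\phi(o)=1$. Put
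$$T(r)=\int_r^\infty b,\qquad Z(r)=\int_0^rb\phi+T(r)\phi(r).$$
Since $b\phi'=\int_0^rb\phi$, we have $Z'=T\phi'\le(T/b)Z$. For large $r$, $T/b\le1/(3r^2)$. So $Z$ is bounded and $\phi\in L^1(M)$.

By Lemma 1, $e^t\phi-P_t\phi$ is nonnegative and null. In particular $e^{-t}P_t\phi$ is nonincreasing in $t$. By (H3), the function
$$v_t=(\partial_t-1)(e^t\phi-P_t\phi)=-e^t\,\partial_t(e^{-t}P_t\phi)$$
is nonnegative, null and caloric.

Since $\|P_t\phi\|_1=\|\phi\|_1$, Tonelli's theorem gives $\|v_t\|_1=\|\phi\|_1$ for a.e. $t$. By (H1), $v_t(o)$ is bounded for $t\ge1$. So (W) fails. The corresponding solution (12) has trace zero and satisfies $\|u(\cdot,y)\|_1=\|\phi\|_1$ for every $y$. ∎

## 6. Proof of Theorem D

We split the solution on a cylinder into a part coming from the top and a part coming from the side. Lemma 4 controls the first part and Lemma 5 the second.

**Lemma 4.** *For $0<y\le R$ and $f\in L^2\cap L^p$,*
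$$\Big\|\frac{\psi_L(y)}{\psi_L(R)}f\Big\|_p\le\frac{\psi_\beta(y)}{\psi_\beta(R)}\|f\|_p,$$
*where the operator is defined by the spectral theorem.*

*Proof.* First recall the standard bound $\|(1+cL)^{-1}\|_{p\to p}\le(1+c\beta)^{-1}$ for $c>0$. To prove it, solve $w-c\Delta w=f$, with $0\le f\in C_c^\infty$, on a smooth relatively compact domain with zero boundary values. Test with $(w+\varepsilon)^{p-1}-\varepsilon^{p-1}$, and apply the definition of $\lambda_0$ to $(w+\varepsilon)^{p/2}-\varepsilon^{p/2}$. Letting $\varepsilon\to0$ gives
$$(1+c\beta)\|w\|_p^p\le\|f\|_p\|w\|_p^{p-1}.$$
Exhaustion, positivity and density give the bound.

The product formula for $\Psi$ gives
$$\frac{\psi_\lambda(y)}{\psi_\lambda(R)}=\Big(\frac yR\Big)^{2s}\prod_{j\geq1}\Big(\frac{y^2}{R^2}+\frac{1-y^2/R^2}{1+\lambda R^2/z_j^2}\Big).$$
Each factor, evaluated at $L$, has $L^p$ operator norm at most its value at $\beta$. The partial products converge strongly in $L^2$, and Fatou's lemma finishes the proof. ∎

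The next lemma is an $L^p$ estimate of Agmon type; compare [LW] for $p=2$.

**Lemma 5.** *Let $\Delta w=\alpha w$ in $B_{\rho+\ell}$, with $\alpha>0$. Put*
$$\Lambda=\max\Big\{\min(1,p-1)\sqrt{\lambda_0},\ \sqrt{(p-1)\alpha}\Big\}.$$
*Then $\|w\|_{L^p(B_\rho)}\le4e^{-2\Lambda\ell/p}\|w\|_{L^p(B_{\rho+\ell})}$.*

*Proof.* Let $w_\varepsilon=(w^2+\varepsilon^2)^{1/2}$, so that $\Delta w_\varepsilon\ge\alpha w^2/w_\varepsilon$. Let $\chi$ be Lipschitz with compact support in $B_{\rho+\ell}$. Set
$$g=w_\varepsilon^{p/2},\qquad X=\chi\nabla g,\qquad Y=g\nabla\chi,\qquad b=\frac p{2(p-1)}.$$
Testing with $\chi^2w_\varepsilon^{p-1}$ gives
$$\begin{aligned}\alpha\int\chi^2w^2w_\varepsilon^{p-2}&\le-\frac4{p^2}\Big((p-1)\|X\|_2^2+p\langle X,Y\rangle\Big)\\&=\frac{4(p-1)}{p^2}\Big(b^2\|Y\|_2^2-\|X+bY\|_2^2\Big).\end{aligned}$$
The left side is therefore at most $\|Y\|_2^2/(p-1)$. Since it is nonnegative, we also get $\|X+bY\|_2\le b\|Y\|_2$. Hence
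$$\sqrt{\lambda_0}\,\|\chi g\|_2\le\|X+Y\|_2\le(b+|1-b|)\|Y\|_2=\frac{\|Y\|_2}{\min(1,p-1)}.$$
Letting $\varepsilon\to0$ in these two bounds gives
$$\Lambda^2\int\chi^2|w|^p\le\int|\nabla\chi|^2|w|^p.$$

For $0<\ell'<\ell$, take $\chi=\sinh\big(\Lambda(\rho+\ell'-\max(r,\rho))_+\big)$. It has compact support by completeness. It is constant on $B_\rho$, and $|\nabla\chi|^2-\Lambda^2\chi^2\le\Lambda^2$ on the annulus $B_{\rho+\ell'}\setminus B_\rho$. So
$$\cosh^2(\Lambda\ell')\int_{B_\rho}|w|^p\le\int_{B_{\rho+\ell'}}|w|^p.$$
Let $\ell'\to\ell$. ∎

**Proof of (3).** Let $\Omega=B_{\rho+AR}$. Let $m$ be the supremum in (3), which we may assume finite. For $0<y\le R$, put
$$u_1(\cdot,y)=\frac{\psi_L(y)}{\psi_L(R)}\big[1_\Omega\,u(\cdot,R)\big],\qquad u_2=u-u_1.$$
By Lemma 4, $\|u_1(\cdot,y)\|_p\le m\,\psi_\beta(y)/\psi_\beta(R)$. In particular $\|u_2(\cdot,y)\|_{L^p(\Omega)}\le2m$. It remains to estimate $u_2$ on $B_\rho$.

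For $\varphi\in C_c^\infty(\Omega)$, put $b_\varphi(y)=\int u_2(\cdot,y)\,\varphi$. By the spectral theorem and the trace assumption, $b_\varphi$ is continuous on $[0,R]$ and vanishes at both endpoints. It satisfies
$$(y^ab_\varphi')'=-y^ab_{\Delta\varphi}\quad\text{on }(0,R).$$
The right side is integrable, so $y^ab_\varphi'$ is bounded.

The Fourier–Bessel functions
$$e_j(y)=\frac{\sqrt2\,y^sJ_s(z_jy/R)}{R\,|J_{s+1}(z_j)|}$$
form an orthonormal basis of $L^2((0,R),y^ady)$. They vanish at both endpoints, $y^ae_j'$ is bounded, and $\mathcal Be_j=-(z_j/R)^2e_j$. Since $|J_s(\xi)|\le C\xi^s$, $z_j\asymp j$ and $|J_{s+1}(z_j)|\asymp j^{-1/2}$, we have
$$|e_j(y)|\le C_s\,j^{s+1/2}R^{-1-s}y^{2s}.\tag{13}$$

Define $w_j=\int_0^Ru_2(\cdot,y)\,e_j(y)\,y^ady$. Integrate by parts twice in $y$; all boundary terms vanish. This gives
$$\int w_j\,\Delta\varphi=(z_j/R)^2\int w_j\,\varphi.$$
Thus $w_j$ is smooth and $\Delta w_j=(z_j/R)^2w_j$ in $\Omega$. By (13),
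$$\|w_j\|_{L^p(\Omega)}\le Cm\,j^{s+1/2}R^{1-s}.$$

Apply Lemma 5 with $\ell=AR$ and $\alpha=(z_j/R)^2$, and call the resulting constant $\Lambda_j$. Write $A=A_p+(A-A_p)$ and note that $A_p\min(1,p-1)=\sqrt{p-1}$. We obtain
$$\frac2p\,\Lambda_jAR\ge\sqrt\beta\,R+cz_j,\qquad c=\frac2p(A-A_p)\sqrt{p-1}>0.$$
Consequently,
$$\|w_j\|_{L^p(B_\rho)}\,|e_j(y)|\le Cm\Big(\frac yR\Big)^{2s}e^{-\sqrt\beta R}\,j^{2s+1}e^{-cz_j}.$$
So $\sum_jw_je_j(y)$ converges in $L^p(B_\rho)$, uniformly in $y$. Its sum is $u_2(\cdot,y)$: after testing with $\varphi\in C_c^\infty(B_\rho)$, both sides are continuous in $y$ and have the same Fourier–Bessel coefficients.

Finally, $1\le\Psi(\xi)\le e^\xi$ gives $(y/R)^{2s}e^{-\sqrt\beta R}\le\psi_\beta(y)/\psi_\beta(R)$. Summing over $j$ proves (3).

**Uniqueness.** Since $\|\mathcal Pf(\cdot,y)\|_p\le\|f\|_p$, the function $\mathcal Pf$ satisfies (4). If $u$ has trace $f$ and satisfies (4), then $u-\mathcal Pf$ has trace zero and also satisfies (4).

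Apply (3) to this difference with some $A'\in(A_p,A)$. For fixed $\rho$ we have $\rho+A'R\le AR$ when $R$ is large. Letting $R\to\infty$ along the sequence given by (4), we get $u=\mathcal Pf$.

**Sharpness.** In each case we exhibit a nonzero solution with trace zero that satisfies the weakened condition.

*The rate and the aspect ratio.* Let $M=\mathbb R\times\mathbb T^d$, where $d=n-1\ge1$, with metric $d\xi^2+e^{2\xi}d\theta^2$ and $o\in\{\xi=0\}$. Then $\lambda_0=d^2/4$ and $\sqrt\beta=d\sqrt{p-1}/p$. On functions of $\xi$ we have $\Delta=\partial_\xi^2+d\,\partial_\xi$. The volume density is $e^{d\xi}$, and $B_\rho\subset\{|\xi|<\rho\}$. For $R\geq1$ this gives the following bounds.

| Solution | Bound for $\sup_{\eta\le R}\lVert u(\cdot,\eta)\rVert_{L^p(B_{AR})}$ | Satisfies (4) when |
|---|---|---|
| $e^{-d\xi/p}\psi_\beta(y)$ | $CR^{1/p}\psi_\beta(R)$ | $\beta$ is increased |
| $y^{2s}$ | $CR^{2s}e^{dAR/p}$ | $A<\sqrt{p-1}$ |
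| $e^{-d\xi}y^{2s}$ | $CR^{2s}e^{d(p-1)AR/p}$ | $A<1/\sqrt{p-1}$ |

*The vanishing of the limit.* On a complete manifold of finite volume we have $\beta=0$, and $y^{2s}$ makes the limit in (4) finite.

*The range of $p$.* The solutions constructed for assertions 2 and 3 of Theorem C are bounded in $L^\infty(M)$ and $L^1(M)$, respectively.

*The case $p=2$ on any complete manifold.* Given $\beta'>\lambda_0$, choose $\beta''\in(\lambda_0,\beta')$ and a nonzero $g\in L^2(M)$ with spectral support in $[\lambda_0,\beta'']$. Then $u=\psi_L(y)g$ is a nonzero solution with trace zero, and
$$\|u(\cdot,y)\|_2\le\psi_{\beta''}(y)\|g\|_2=o(\psi_{\beta'}(y))\qquad(y\to\infty).$$
This completes the proof. ∎
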